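\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={150mm,240mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\hess}{{\rm d}{\rm d}^{\rm c}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Numerical dimension of foliations]{Numerical dimension of foliations\\ on manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

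\begin{abstract}
For a foliation $\cF$ with arbitrary singularities on a complex projective manifold $X$ with $\kappa(X)\geq0$, we prove the easy addition inequality $\kappa(X)\leq\nu(K_\cF)+\operatorname{codim}\cF$. This determines all possible numerical dimensions of foliations on manifolds of general type. On such manifolds, we deduce that $K_\cF$ has positive degree on every nonzero closed positive current whose dimension exceeds $\operatorname{codim}\cF$ and which charges no proper subvariety. Both results follow from a vanishing theorem for twisted polyvector fields. The Green--Griffiths conjecture for leaves of foliations, in whose study this positivity arises, is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Iitaka's easy addition theorem states that a fibration $X\to Y$ of projective manifolds with general fibre $F$ satisfies $\kappa(X)\leq\kappa(F)+\dim Y$. In particular, the general fibre is of general type whenever $X$ is. For a foliation $\cF$, whose leaves need not be algebraic, the canonical bundle of the fibres is replaced by the canonical bundle $K_\cF$. The literal analogue of Iitaka's theorem is then false: there are Hilbert modular surfaces of general type whose tautological foliations have $\kappa(K_\cF)=-\infty$. These foliations have numerical dimension one, however \cite{McQ08,Bru15}.

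This leaves the problem of whether easy addition holds with the numerical dimension $\nu(K_\cF)$ in place of $\kappa(K_\cF)$. Our first result solves it in every dimension and rank.

\begin{thmx}\label{main}
Let $X$ be a complex projective manifold of dimension $n$ with $\kappa(X)\geq0$, and let $\cF$ be a foliation of rank $p$ on $X$. Then
$$
\kappa(X)\leq\nu(K_\cF)+n-p.
$$
For given $1\leq p<n$, the numerical dimensions of foliations of rank $p$ on $n$-dimensional manifolds of general type are exactly $p,p+1,\ldots,n$.
\end{thmx}

The numerical dimension is recalled in Definition~\ref{def:nu}. No condition is imposed on the singularities of $\cF$, and $K_\cF$ is not assumed to be nef.

Positivity of $K_\cF$ is one half of McQuillan's approach to the Green--Griffiths conjecture \cite{McQ98}. A tautological inequality bounds from above the degree of $K_\cF$ on a current produced by a parabolic leaf, and one has to show that this degree is positive. On surfaces this is done with the Baum--Bott formula, after resolving the singularities of $\cF$. The next result gives the positivity for currents of large dimension, without any such resolution.

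\begin{thmx}\label{main2}
Let $X$ be a projective manifold of general type of dimension $n$, let $A$ be an ample divisor, and let $\cF$ be a foliation of rank $p$ on $X$. There is $\delta>0$ with the following property. If $T$ is a closed positive current of bidimension $(k,k)$, with $k>n-p$, which gives no mass to proper algebraic subsets of $X$, then
$$
K_\cF\cdot A^{k-1}\cdot\{T\}\geq\delta\,A^k\cdot\{T\}.
$$
\end{thmx}

For $p>n/2$ this covers the currents whose dimension is that of the leaves. It falls short of the Green--Griffiths conjecture for leaves: it does not cover the currents of bidimension $(1,1)$ attached to entire curves, and we prove no tautological inequality.

Theorems~\ref{main} and~\ref{main2} are deduced from a statement on polyvector fields, in which neither integrability nor decomposability is needed.

\begin{thmx}[$\subset$ Theorem~\ref{thm:criterion}]\label{main3}
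Let $X$ be a projective manifold of dimension $n$ with $\kappa(X)\geq0$, and let $L$ be a pseudo-effective line bundle on $X$. Then
$$
H^0(X,\Lambda^pT_X\otimes L)=0\qquad\text{for } p>\nu(L)+n-\kappa(X).
$$
\end{thmx}

\subsection{Related works}
Campana and P\u{a}un \cite{CP19} proved that $K_\cF$ is pseudo-effective whenever $K_X$ is. We use their theorem, and Theorem~\ref{main} is a sharp quantitative complement to it. On surfaces, Theorem~\ref{main} follows from the classification of foliations by McQuillan, Brunella and Mendes; see \cite{McQ08,Bru15}. In higher dimension, the closest result known to us is the structure theory of Loray, Pereira and Touzet \cite{LPT18}, which treats the case $K_\cF\equiv0$. We do not know of a place where the general inequality was stated as a conjecture. For $X$ of general type, Theorem~\ref{main3} is a counterpart of Bogomolov's theorem that $H^0(X,\Omega^p_X\otimes L^{-1})=0$ for $p<\kappa(L)$.

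Gasbarri and Pacienza \cite{GP13} extended McQuillan's method to higher-dimensional leaves under assumptions on the singularities. A proof of the Green--Griffiths conjecture for all surfaces of general type has recently been announced \cite{Surf26}.

The combination of Yau's theorem with the Bochner formula in \S\ref{sec:criterion} is Enoki's method \cite{Eno88}, and our treatment of degenerate volume forms is close to that of Guenancia \cite{Gue16}. The additional point is to read the resulting inequality as a lower bound for several eigenvalues of a K\"ahler metric whose class is close to $L$. When $L$ is not nef, we need Fujita approximations on which the relative canonical divisor has small degree. Their existence was conjectured by C.~Li \cite{Li21}, and a proof has been announced by Trusiani \cite{Tru26}. We give a short argument for the case we need in \S\ref{sec:fujita}, and claim no priority for that statement.

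\section*{Notations}
\begin{itemize}
\item Manifolds are connected. A \emph{model} of a projective manifold $X$ is a birational morphism $\pi:Y\to X$ from a projective manifold.
\item A \emph{foliation} of rank $p$, with $1\leq p<n=\dim X$, is a saturated subsheaf $\cF\subset T_X$ of rank $p$ which is closed under the Lie bracket. We set $K_\cF:=(\det\cF)^{-1}$.
\item For real divisor classes, $M_1\leq M_2$ means that $M_2-M_1$ is pseudo-effective. The cohomology class of a closed current $T$ is $\{T\}$.
\item We put $\hess:=\frac{i}{2\pi}\partial\bar\partial$. Curvature forms are normalized to represent Chern classes, so that $\Ric(\omega)=-\hess\log\omega^n$.
\item If $\omega$ is a K\"ahler form and $\gamma$ is a real $(1,1)$-form, then $\tr_\omega\gamma$ is the sum of the eigenvalues of $\gamma$ with respect to $\omega$, and $S_p(\gamma,\omega)$ is the sum of the $p$ smallest ones. The function $S_p(\cdot,\omega)$ is monotone and superadditive, being a minimum of traces over $p$-dimensional subspaces.
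\end{itemize}

\section{Technical preliminaries}
This section collects the facts on volumes and currents that enter the proofs. Throughout, $X$ is a projective manifold of dimension $n$ and $A$ is an ample divisor on $X$.

\subsection{Numerical dimension}
We use the numerical dimension of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP13}, defined by movable intersection numbers.

\begin{dfn}[Numerical dimension]\label{def:nu}
For a pseudo-effective class $L$ and $0\leq e\leq n$, put
$$
m_e(L):=\inf_{\varepsilon>0}\ \sup_{(Y,B)}\ B^e\cdot(\pi^*A)^{n-e}.
$$
The supremum is over the models $\pi:Y\to X$ and the nef classes $B$ on $Y$ with $B\leq\pi^*(L+\varepsilon A)$. The \emph{numerical dimension} $\nu(L)$ is the largest $e$ such that $m_e(L)>0$.
\end{dfn}

If $B_i\leq B_i'$ are nef classes, replacing one factor at a time gives
\begin{equation}\label{eq:monotone}
B_1\cdots B_n\leq B_1'\cdots B_n'.
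\end{equation}
Hence $\nu(L)$ does not depend on $A$, and $m_e(L)=L^e\cdot A^{n-e}$ when $L$ is nef.

\begin{thm}[Campana--P\u{a}un \cite{CP19}]\label{thm:CP}
If $K_X$ is pseudo-effective, then every torsion-free quotient of a tensor power of $\Omega_X^1$ has pseudo-effective determinant.\qed
\end{thm}

\subsection{Volumes}
We need the following results. Items (i)--(iii) are in \cite[\S11.4, \S1.6, \S2.2]{Laz04}, and items (iv) and (v) are due to Boucksom, Favre and Jonsson \cite[Theorem A and Corollary 3.4]{BFJ09}.

\begin{thm}\label{thm:volume}\leavevmode
\begin{enumerate}
\item[(i)] {\rm(Fujita)} If $M$ is a big $\bQ$-divisor, there are models $\rho:Z\to X$ and decompositions $\rho^*M\sim_\bQ H+F$, with $H$ ample and $F$ effective, such that $H^n$ is arbitrarily close to $\vol(M)$.
\item[(ii)] {\rm(Khovanskii--Teissier)} Nef classes $P,H$ satisfy
$$P^{n-1}\cdot H\geq(P^n)^{(n-1)/n}(H^n)^{1/n}.$$
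\item[(iii)] {\rm(Siu)} If $M_1,M_2$ are nef and $M_1^n>nM_1^{n-1}\cdot M_2$, then $M_1-M_2$ is big.
\item[(iv)] The volume is of class $C^1$ on the big cone.
\item[(v)] Let $P$ be nef and let $G$ be any class. Let $W$ be a nef and big class such that $P\leq W$ and $W\pm G$ are nef. Then
$$\vol(P+sG)\geq P^n+ns\,P^{n-1}\cdot G-Cs^2\qquad(0\leq s\leq1),$$
where $C$ depends only on $n$ and $W^n$.\qed
\end{enumerate}
\end{thm}

We also use the existence of minimal models, in the following form.

\begin{thm}[Birkar--Cascini--Hacon--McKernan \cite{BCHM10}]\label{thm:BCHM}
Let $Z$ be a projective manifold and let $(Z,\Delta)$ be a klt pair with rational coefficients such that $K_Z+\Delta$ is big. Then there are a model $\sigma:Y\to Z$ and a birational morphism $\tau:Y\to Z'$ to a normal projective variety such that
$$
\sigma^*(K_Z+\Delta)=\tau^*N'+E,
$$
where $N'$ is a nef $\bQ$-Cartier divisor and $E$ is effective and $\tau$-exceptional. Every $\sigma$-exceptional divisor is $\tau$-exceptional.\qed
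\end{thm}

\subsection{Closed positive currents}
For smooth real functions $u_1,u_2$, a direct computation gives
\begin{equation}\label{eq:convex}
\hess\log(e^{u_1}+e^{u_2})\geq w\,\hess u_1+(1-w)\,\hess u_2,
\qquad w:=\frac{e^{u_1}}{e^{u_1}+e^{u_2}}.
\end{equation}

\begin{dfn}
A closed positive current on a projective manifold is \emph{diffuse} if it gives no mass to proper algebraic subsets.
\end{dfn}

\begin{lem}\label{lem:diffuse}
Let $T$ be a diffuse current of bidimension $(k,k)$ on $X$, with $k\geq1$. If $G$ is pseudo-effective and $N_2,\ldots,N_k$ are nef, then $G\cdot N_2\cdots N_k\cdot\{T\}\geq0$.
\end{lem}

\begin{proof}
By continuity and homogeneity, we may assume that $G$ is the divisor of a section $s$ and that each $N_j$ contains a K\"ahler form $\omega_j$. Choose a smooth metric on $\mathcal O_X(G)$, with curvature $\gamma$. By \eqref{eq:convex},
$$
\gamma+\hess\log(|s|^2+\eta)\geq\frac{\eta}{|s|^2+\eta}\,\gamma\qquad(\eta>0).
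$$
Integrate against $\omega_2\wedge\cdots\wedge\omega_k\wedge T$ and let $\eta\to0$. The right-hand side tends to zero by dominated convergence, since $T$ has no mass on $\{s=0\}$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $T$ be a diffuse current on $X$.
\begin{enumerate}
\item[(i)] For every model $\pi:Y\to X$ there is a diffuse current $T'$ on $Y$ with $\pi_*T'=T$.
\item[(ii)] If $q:I\to X$ is a submersion of projective manifolds with connected fibres, then $q^*T$ is diffuse.
\end{enumerate}
\end{lem}

\begin{proof}
By Dinh--Sibony \cite{DS04}, the pull-back of $T$ to the open set where $\pi$ is an isomorphism has finite mass. Its extension by zero is closed and positive by the Skoda--El Mir theorem \cite[Chapter III, \S2]{Dem12}. This extension satisfies (i).

For (ii), let $D\subsetneq I$ be algebraic. The fibres contained in $D$ lie over a proper algebraic subset of $X$. Every other fibre meets $D$ in a set of Lebesgue measure zero. We conclude by Fubini's theorem in local product coordinates.
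\end{proof}

\section{Fujita approximations and the canonical divisor}\label{sec:fujita}
A polyvector field on $X$ acquires poles on a model $Y$, and these poles are bounded by $K_{Y/X}$. In this section we construct approximations of a big class for which the poles have negligible degree.

\begin{proposition}\label{prop:fujita}
Assume that $K_X$ is pseudo-effective. Let $M$ be a big $\bQ$-divisor on $X$ and let $\varepsilon>0$. Then there are a model $\pi:Y\to X$ and an ample $\bQ$-divisor $B$ on $Y$ such that
$$
B\leq\pi^*(M+\varepsilon A),\qquad
B^{n-1}\cdot(\pi^*M+K_{Y/X})\leq2B^n.
$$
\end{proposition}

\begin{proof}
Put $V:=\vol(M)$ and $\phi(t):=\vol(M+tK_X)^{1/n}$. Let $\lambda$ be $1/n$ times the differential of the volume at $M$. Then $\lambda(M)=V$ by homogeneity, and $\lambda(K_X)=\phi(0)^{n-1}\phi'(0)$.

Let $t>0$ be a small rational number. By Theorem~\ref{thm:volume}(i), choose $\rho:Z\to X$ and $\rho^*M\sim_\bQ H+F$ with
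$$
h:=(H^n)^{1/n}\geq\phi(0)-t^2.
$$
The divisor $H+tK_Z$ is big, and $H/t$ is $\bQ$-linearly equivalent to a klt boundary. Theorem~\ref{thm:BCHM} therefore gives $\sigma:Y\to Z$ and
$$
\sigma^*(H+tK_Z)\sim_\bQ P+E,
$$
where $P$ is nef, $E$ is effective, $P^n=\vol(H+tK_Z)$, and
\begin{equation}\label{eq:orth}
P^{n-1}\cdot E=P^{n-1}\cdot K_{Y/Z}=0.
\end{equation}
Set $\pi:=\rho\circ\sigma$. All these objects depend on $t$.

The divisor $\pi^*M+tK_Y-P$ is $\bQ$-linearly equivalent to an effective one, hence so is $M+tK_X-\pi_*P$. Since $P$ is nef, $\pi^*\pi_*P-P$ is effective by the negativity lemma. Thus
\begin{equation}\label{eq:below}
P\leq\pi^*(M+tK_X).
\end{equation}
Write $x:=(P^n)^{1/n}$. As $K_Z$ is pseudo-effective, we have $h\leq x$, and \eqref{eq:below} gives $x\leq\phi(t)$. In particular $P^n\to V$ as $t\to0$.

\begin{claim}\label{claim:limit}
For every class $G$ on $X$, one has $P^{n-1}\cdot\pi^*G\to\lambda(G)$ as $t\to0$.
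\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:limit}]
Apply Theorem~\ref{thm:volume}(v) on $Y$, with $W$ the pull-back of a fixed large multiple of $A$. Together with \eqref{eq:below}, it gives
$$
\vol(M+tK_X+sG)\geq P^n+ns\,P^{n-1}\cdot\pi^*G-Cs^2,
$$
where $C$ is independent of $t$ and $s$. Letting first $t\to0$ and then $s\to0^+$, we get $\limsup P^{n-1}\cdot\pi^*G\leq\lambda(G)$. The same inequality for $-G$ proves the claim.
\end{proof}

By \eqref{eq:orth}, we have $P^n=P^{n-1}\cdot\sigma^*H+t\,P^{n-1}\cdot K_Y$. Theorem~\ref{thm:volume}(ii) now gives
$$
t\,P^{n-1}\cdot K_Y\leq x^{n-1}(x-h)\leq\phi(t)^{n-1}\big(\phi(t)-\phi(0)+t^2\big).
$$
Hence $\limsup_{t\to0}P^{n-1}\cdot K_Y\leq\lambda(K_X)$. Applying Claim~\ref{claim:limit} to $M$ and to $K_X$, we obtain
$$
\limsup_{t\to0}P^{n-1}\cdot(\pi^*M+K_{Y/X})\leq V.
$$
Fix $t$ so small that $P^{n-1}\cdot(\pi^*M+K_{Y/X})<2P^n$ and that $\varepsilon A-tK_X$ is ample. By Kodaira's lemma, the nef and big class $P$ is a limit of ample $\bQ$-divisors $B\leq P$. Any such $B$ which is close enough to $P$ has the required properties.
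\end{proof}

\section{Vanishing of twisted polyvector fields}\label{sec:criterion}
In this section we prove Theorem~\ref{main3}, with a lower bound that is uniform in the line bundle. We begin with the Bochner inequality.

\begin{lem}\label{lem:bochner}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$. If $L_Y$ is a line bundle with $H^0(Y,\Lambda^pT_Y\otimes L_Y)\neq0$, then
$$
\int_YS_p(-\Ric(\omega),\omega)\,\omega^n\leq n\,L_Y\cdot\{\omega\}^{n-1}.
$$
\end{lem}

\begin{proof}
Let $v$ be a nonzero section. Choose a smooth metric on $L_Y$, with curvature $\gamma$. Since $\omega$ is K\"ahler, the mean curvature of $T_Y$ is the Ricci endomorphism. The mean curvature of $\Lambda^pT_Y\otimes L_Y$ is therefore $R+(\tr_\omega\gamma)\,{\rm Id}$, where $R$ is the Ricci endomorphism acting as a derivation on $\Lambda^pT_Y$. The smallest eigenvalue of $-R$ is $S_p(-\Ric(\omega),\omega)$. For $\eta>0$, the Bochner formula and the Cauchy--Schwarz inequality give
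$$
\tr_\omega\hess\log(|v|^2+\eta)\geq
\frac{|v|^2}{|v|^2+\eta}\Big(S_p(-\Ric(\omega),\omega)-\tr_\omega\gamma\Big).
$$
The left-hand side has integral zero against $\omega^n$. It remains to let $\eta\to0$ and to use $(\tr_\omega\gamma)\,\omega^n=n\gamma\wedge\omega^{n-1}$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be a projective manifold of dimension $n$ with $\kappa:=\kappa(X)\geq0$, and let $A$ be an ample divisor. There is a constant $c>0$, depending only on $X$ and $A$, with the following property. Let $1\le p\le n$, and let $L$ be a line bundle with $H^0(X,\Lambda^pT_X\otimes L)\neq0$. Then $L$ is pseudo-effective, and if $e:=p+\kappa-n\geq1$, then
$$
m_e(L)\geq c.
$$
\end{thm}

\begin{proof}
A nonzero section gives a nonzero morphism $(\Omega^1_X)^{\otimes p}\to L$. The determinant of its image is $L$ minus an effective divisor. So $L$ is pseudo-effective by Theorem~\ref{thm:CP}. Assume from now on that $e\geq1$.

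\medskip
We first fix data that do not depend on $L$. Let $\alpha$ be a K\"ahler form in $c_1(A)$. Choose $m$ such that the image of the $m$-canonical map has dimension $\kappa$, and a basis $(s_i)$ of $H^0(X,mK_X)$. Put
$$
\mu:=\Big(\sum_i|s_i|^2\Big)^{1/m},\qquad
\theta:=\frac1m\,\hess\log\sum_i|s_i|^2.
$$
Here $\mu$ is a continuous semipositive volume form, and we scale the $s_i$ so that $\int_X\mu=1$. The form $\theta$ is considered only outside the base locus. There it is smooth and semipositive, of generic rank $\kappa$.

Fix a closed coordinate ball $\Omega$ on which $\mu>0$ and $\theta$ has rank $\kappa$. There are constants $c_1,c_2>0$ such that, at each point of $\Omega$,
\begin{equation}\label{eq:fixed}
\theta\geq c_1\alpha\ \text{ on some subspace of dimension }\kappa,
\qquad \alpha^n\geq c_2\mu.
\end{equation}

\medskip
Let $\varepsilon>0$ be rational. Proposition~\ref{prop:fujita}, applied to $M=L+\varepsilon A$, gives $\pi:Y\to X$ and an ample $B\leq\pi^*(L+2\varepsilon A)$. Put $L_Y:=\pi^*L+K_{Y/X}$. Then
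\begin{equation}\label{eq:degree}
L_Y\cdot B^{n-1}\leq2B^n.
\end{equation}
We have $\Lambda^pT_X\simeq\Omega_X^{n-p}\otimes K_X^{-1}$, and likewise on $Y$. Pulling back forms thus shows that $H^0(Y,\Lambda^pT_Y\otimes L_Y)\neq0$.

We keep the letters $\mu,\theta,\alpha$ for the pull-backs to $Y$. Fix a K\"ahler form $\omega_0\in c_1(B)$. For $0<\eta<1$, define a smooth positive volume form and a function on $Y$ by
$$
\mu_\eta:=\big(\mu^m+\eta\,(\omega_0^n)^m\big)^{1/m},
\qquad w_\eta:=(\mu/\mu_\eta)^m\in[0,1].
$$
By Yau's theorem \cite{Yau78}, there is a K\"ahler form $\omega_\eta=\omega_0+\hess\varphi_\eta$, with $\sup\varphi_\eta=0$, such that
\begin{equation}\label{eq:MA}
\omega_\eta^n=\frac{B^n}{\int_Y\mu_\eta}\,\mu_\eta.
\end{equation}
Inequality \eqref{eq:convex} shows that, where $\mu>0$,
\begin{equation}\label{eq:ricci}
-\Ric(\omega_\eta)\geq w_\eta\theta-C(1-w_\eta)\,\omega_0.
\end{equation}
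The constant $C>0$ depends on $(Y,\omega_0)$, but not on $\eta$.

\begin{claim}\label{claim:error}
One has $\int_Y(1-w_\eta)\,\omega_0\wedge\omega_\eta^{n-1}\to0$ as $\eta\to0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:error}]
The densities in \eqref{eq:MA} are uniformly bounded from above. By Yau's $C^0$ estimate, the functions $\varphi_\eta$ are therefore uniformly bounded. The function $\psi:=m\log(\mu/\omega_0^n)$ is quasi-plurisubharmonic. The Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{Dem12} gives
$$
\sup_\eta\int_Y|\psi|\,\omega_0\wedge\omega_\eta^{n-1}<\infty.
$$
Distinguishing the cases $e^\psi\geq\sqrt\eta$ and $e^\psi<\sqrt\eta$, we find
$$
1-w_\eta=\frac{\eta}{e^\psi+\eta}\leq\sqrt\eta+\frac{2|\psi|}{|\log\eta|}.
$$
Since $\int_Y\omega_0\wedge\omega_\eta^{n-1}=B^n$, the claim follows.
\end{proof}

From \eqref{eq:ricci} we obtain, almost everywhere,
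$$
S_p(-\Ric(\omega_\eta),\omega_\eta)\geq
w_\eta S_p(\theta,\omega_\eta)-C(1-w_\eta)\tr_{\omega_\eta}\omega_0.
$$
Lemma~\ref{lem:bochner}, inequality \eqref{eq:degree} and Claim~\ref{claim:error} then give
$$
\int_Yw_\eta S_p(\theta,\omega_\eta)\,\omega_\eta^n\leq2nB^n+o(1)
\qquad(\eta\to0).
$$
Divide by $B^n$ and use \eqref{eq:MA}. As $\mu\leq\mu_\eta$ and $\int_Y\mu_\eta\to1$, we have for small $\eta$
\begin{equation}\label{eq:key}
\int_Yw_\eta S_p(\theta,\omega_\eta)\,\mu\leq3n.
\end{equation}
This bound is independent of $L$, $\varepsilon$ and $Y$.

\medskip
Identify $Y$ and $X$ outside algebraic subsets, which have measure zero. Since $w_\eta\to1$ almost everywhere, we may fix $\eta$ so that \eqref{eq:key} holds and
$$
\mu\big(\Omega\cap\{w_\eta\geq\tfrac12\}\big)\geq\tfrac34\mu(\Omega).
$$
Put $\Lambda:=24n/\mu(\Omega)$. The integrand of \eqref{eq:key} is nonnegative, so the set where $w_\eta\geq\frac12$ and $S_p(\theta,\omega_\eta)>\Lambda$ has measure at most $\mu(\Omega)/4$. Hence
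$$
\Omega':=\Omega\cap\{S_p(\theta,\omega_\eta)\leq\Lambda\}
$$
satisfies $\mu(\Omega')\geq\mu(\Omega)/2$.

Consider a point of $\Omega'$. As $\theta\geq0$, its $p$ smallest eigenvalues with respect to $\omega_\eta$ are at most $\Lambda$. So $\theta\leq\Lambda\omega_\eta$ on a subspace of dimension $p$. This subspace meets the one in \eqref{eq:fixed} in dimension at least $p+\kappa-n=e$, and on the intersection
$$
\omega_\eta\geq\frac{c_1}{\Lambda}\,\alpha.
$$
By the min-max principle, the $e$ largest eigenvalues of $\omega_\eta$ with respect to $\alpha$ are at least $c_1/\Lambda$. All the others are positive. Therefore
$$
B^e\cdot(\pi^*A)^{n-e}\geq\int_{\Omega'}\omega_\eta^e\wedge\alpha^{n-e}
\geq\binom ne^{-1}\Big(\frac{c_1}{\Lambda}\Big)^e\,\frac{c_2\,\mu(\Omega)}{2}.
$$
Let $c$ be the minimum of the right-hand side over $1\leq e\leq n$. Since $B\leq\pi^*(L+2\varepsilon A)$ and $\varepsilon$ is arbitrary, we get $m_e(L)\geq c$.
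\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The inclusion $\cF\subset T_X$ induces a nonzero morphism $\det\cF\to\Lambda^pT_X$, that is, a nonzero section of $\Lambda^pT_X\otimes K_\cF$. By Theorem~\ref{thm:criterion}, $K_\cF$ is pseudo-effective and $\nu(K_\cF)\geq p+\kappa(X)-n$. For $X$ of general type this reads $\nu(K_\cF)\geq p$.

It remains to realize each integer $d$ with $p\leq d\leq n$. Let $Z\subset\bP^{d+1}$ be a very general hypersurface of large degree. It has ample canonical bundle and Picard number one. If $d=p$, put $\mathcal G:=T_Z$. If $d>p$, let $\mathcal G$ be the foliation defined by a general linear projection $Z\dashrightarrow\bP^{d-p}$. In both cases Theorem~\ref{thm:criterion} shows that $(\det\mathcal G)^{-1}$ is pseudo-effective and not numerically trivial. It is therefore ample.

Let $W$ be a product of $n-d$ curves of genus two, and put $X:=Z\times W$. The subsheaf ${\rm pr}_Z^*\mathcal G\subset T_X$ is a foliation of rank $p$. Its canonical bundle is the pull-back of an ample line bundle on $Z$, so it has numerical dimension $d$.
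\end{proof}

\begin{rem}
The inequality is also sharp for intermediate Kodaira dimension $\kappa$. Suppose that $e=p+\kappa-n\geq0$. Let $Z$ and $W$ be products of $e$ and $n-p$ curves of genus two, and let $E$ be an abelian variety of dimension $n-\kappa$. Then $X=Z\times E\times W$ has Kodaira dimension $\kappa$, and the fibres of $X\to W$ form a foliation of rank $p$ with $\nu(K_\cF)=e$.
\end{rem}

\section{Positivity on diffuse currents}
In this section we deduce Theorem~\ref{main2}. The lower bound for $m_e(L)$ makes $L$ uniformly big on general complete intersections of dimension $e$. We use the incidence variety of these complete intersections to avoid slicing currents.

\begin{proposition}\label{prop:currents}
Let $L$ be a pseudo-effective class on a projective manifold $X$ of dimension $n$, and let $A$ be very ample. Suppose that $m_e(L)>0$ for some $1\leq e<n$. Then there is $\delta>0$ such that
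$$
L\cdot A^{k-1}\cdot\{T\}\geq\delta\,A^k\cdot\{T\}
$$
for every diffuse current $T$ of bidimension $(k,k)$ with $k>n-e$.
\end{proposition}

\begin{proof}
Fix $0<c<m_e(L)$ and $\ell>0$ with $L+A\leq\ell A$. Put
$$
\delta:=\frac{c}{e\,\ell^{e-1}A^n}.
$$
Let $0<\varepsilon\leq1$. Choose a model $\pi:Y\to X$ and a nef class $B\leq\pi^*(L+\varepsilon A)$ with $B^e\cdot A^{n-e}>c$. Here and below we omit pull-backs of divisor classes. By \eqref{eq:monotone}, we have $B^{e-1}\cdot A^{n-e+1}\leq\ell^{e-1}A^n$. Hence
\begin{equation}\label{eq:siu}
B^e\cdot A^{n-e}>e\delta\,B^{e-1}\cdot A^{n-e+1}.
\end{equation}

Let $Q:=|A|^{n-e}$ be the product of $n-e$ copies of the linear system, and let $r:=\dim Q$. Choose an ample real class $H$ on $Q$ with $H^r=1$. Consider
$$
I:=\{(y,D_1,\ldots,D_{n-e})\in Y\times Q\mid \pi(y)\in D_1\cap\cdots\cap D_{n-e}\}.
$$
The projection $q:I\to Y$ is a fibre product of projective bundles. Thus $I$ is a projective manifold of dimension $N:=r+e$, and
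\begin{equation}\label{eq:incidence}
q_*(H^r)=A^{n-e},\qquad H^{r+1}=0.
\end{equation}
On $I$, the expression
$$
(B+sH)^N-N\delta\,(B+sH)^{N-1}\cdot A
$$
is a polynomial in $s$ of degree at most $r$. By \eqref{eq:incidence}, the coefficient of $s^r$ is
$$
\binom Ne\Big(B^e\cdot A^{n-e}-e\delta\,B^{e-1}\cdot A^{n-e+1}\Big),
$$
which is positive by \eqref{eq:siu}. By Theorem~\ref{thm:volume}(iii), the class $B+sH-\delta A$ is big on $I$ for large $s$.

Lemma~\ref{lem:lift} gives a diffuse current $T'$ on $Y$ with $\pi_*T'=T$, and shows that $q^*T'$ is diffuse. Since $k+e-n-1\geq0$, Lemma~\ref{lem:diffuse} and \eqref{eq:incidence} give
$$
0\leq(B+sH-\delta A)\cdot H^r\cdot A^{k+e-n-1}\cdot\{q^*T'\}
=(B-\delta A)\cdot A^{k-1}\cdot\{T'\}.
$$
Applying Lemma~\ref{lem:diffuse} on $Y$ to the class $L+\varepsilon A-B$, we conclude that
$$
(L+\varepsilon A)\cdot A^{k-1}\cdot\{T\}\geq B\cdot A^{k-1}\cdot\{T'\}\geq\delta\,A^k\cdot\{T\}.
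$$
As $\delta$ does not depend on $\varepsilon$, the proposition follows on letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Replacing $A$ by a multiple only rescales $\delta$, so we may assume that $A$ is very ample. Theorem~\ref{thm:criterion} gives $m_p(K_\cF)>0$. Apply Proposition~\ref{prop:currents} with $L=K_\cF$ and $e=p$.
\end{proof}

\begin{rem}
The condition $k>n-p$ cannot be weakened. Let $Z$ and $W$ be products of $p$ and $n-p$ curves of genus two, with K\"ahler forms $\omega_Z$ and $\omega_W$. Let $\cF$ be the foliation by the fibres of $Z\times W\to W$. For $1\leq k\leq n-p$, the smooth form $T=\omega_Z^p\wedge\omega_W^{n-p-k}$ is a nonzero diffuse current of bidimension $(k,k)$ with $K_\cF\cdot\{T\}=0$. This current is transverse to $\cF$. Any extension to currents of small dimension, such as those of entire curves in the leaves, must therefore use their tangency to the foliation.
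\end{rem}

\end{document}
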